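\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximality and Differentiability in Laakso Space]{Maximality and Differentiability in Laakso Space: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capolli, Pinamonti and Speight determined the points of Laakso space at which a maximal directional derivative forces a Lipschitz function to be differentiable, and showed that these form a $\sigma$-porous set. They also showed that the distance from a point is differentiable outside countably many heights. We give short, self-contained proofs of both theorems. For the first, the counterexample is an explicit supremum of cones. For the second, we show that away from its base point the distance is pieced together from finitely many affine functions of the height.
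\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a real-valued Lipschitz function on $\bbR^n$ has a derivative at almost every point. Analogues hold in Carnot groups \cite{Pan89} and in doubling metric measure spaces with a Poincar\'e inequality \cite{Che99}. To obtain differentiability at one particular point, a different tool is needed. A basic one is due to Fitzpatrick \cite{Fit84}: if the derivative of $f\colon\bbR^n\to\bbR$ at $x$ in some unit direction equals $\lip(f)$, then $f$ is differentiable at $x$. Refinements of this principle produce null sets in which every real-valued Lipschitz function has a point of differentiability, both in Euclidean spaces \cite{Pre90} and in certain Carnot groups \cite{PS17,LPS19}. In those settings the principle is tied to differentiability of the distance.

Capolli, Pinamonti and Speight \cite{CPS22} found that this tie is broken in Laakso space $F$. This space, introduced in \cite{Laa00}, consists of vertical unit segments indexed by a Cantor set and glued together at triadic heights. Differentiability is understood with respect to the height $h\colon F\to[0,1]$, and $f_I$ denotes the derivative in the vertical direction. Let $S$ be the set of heights from which, for all large $n$, the next gluing levels of order $n$ above and below lie at comparable distances (Definition \ref{defS}). The main theorem of \cite{CPS22} is as follows.

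\begin{theorem}\label{thmmax}
Let $M$ consist of the points $x\in F$ at which every Lipschitz function $f\colon F\to\bbR$ satisfying $|f_I(x)|=\lip(f)$ is differentiable. Then $M=h^{-1}(S)$, and this set is $\sigma$-porous.
\end{theorem}

Its companion in \cite{CPS22} says that distance functions behave in the opposite way.

\begin{theorem}\label{thmdist}
For $p\in F$, let $B_p$ be the set where $d_p:=d(\cdot,p)$ fails to be differentiable. Then $h(B_p)$ is countable and $B_p$ is $\sigma$-porous.
\end{theorem}

The purpose of this note is to simplify the proofs in \cite{CPS22}, which are the only ones we know. Later work gives a detailed account of geodesics in $F$ \cite{Cap22} and finds null universal differentiability sets in $F$ by another method \cite{EPS24}.

The longest step in the original proof of Theorem \ref{thmmax} is the construction of a counterexample at a point $x$ with $h(x)\notin S$. There one chooses a rapidly decreasing sequence of scales and a slope for each scale, defines a function on a segment together with a sequence $y_k\to x$, checks the Lipschitz bound for each type of pair of points, and extends. We use the same kind of points $y_k$, but take
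\[
f(y)=\sup_k\big(d(x,y_k)-d(y,y_k)\big).
\]
This is McShane's extension formula \cite{McS34} applied to the values of $d_x$ at the points $y_k$. It is automatically $1$-Lipschitz and visibly not differentiable at $x$, and one distance computation gives $f_I(x)=1$. No slopes or separation of scales are needed, and the heights $0$ and $1$ are covered by the same computation. For the opposite inclusion we keep the idea of \cite{CPS22}, going back to \cite{Fit84}, of trapping $f(y)$ between two values on a line through $x$. A suitable choice of that line and of the two points removes the case distinctions. The holes which give porosity are also taken from \cite{CPS22}.

Theorem \ref{thmdist} is proved in \cite{CPS22} by locating the singular points on the vertical lines one and two jumps away from $p$, through many cases, and noting that further jumps do not change the distance. We use a form of this last observation, but do not locate any singular points. Instead we show that outside a ball around $p$ the function $d_p$ is a continuous selection from finitely many affine functions of $h$. As usual for such selections, it can then be singular only where two of them cross.

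The note is arranged as follows. Section \ref{secprelim} contains the definitions and Laakso's formula for the distance, which is the only fact about $F$ that we need. Theorems \ref{thmmax} and \ref{thmdist} are proved in Sections \ref{secmax} and \ref{secdist}. The distance formula is quoted as a known result in \cite{CPS22}; for completeness we verify it in Section \ref{secformula}.

\section{Preliminaries}\label{secprelim}

\subsection{Laakso Space}

Write $I=[0,1]$ and let $K$ be the middle third Cantor set. Each $z\in K$ has a unique expansion $z=\sum_{n\geq1}2z_n/3^n$ with \emph{digits} $z_n\in\{0,1\}$. The \emph{wormhole heights of order $n$} are the elements of
\[
J_n:=\{k/3^n : 0<k<3^n,\ 3\nmid k\}.
\]
These sets are finite and pairwise disjoint. Since two consecutive integers are never both divisible by $3$,
\begin{equation}\label{gaps}
\text{every closed subinterval of $I$ of length at least $2/3^n$ meets $J_n$.}
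\end{equation}

\begin{definition}
\emph{Laakso space} $F$ is the quotient of $I\times K$ in which $(t,z)$ and $(t,w)$ are identified whenever, for some $n$, we have $t\in J_n$ and $z,w$ differ only in the $n$th digit. We write $q(t,z)=[t,z]$ for the quotient map and $h[t,z]=t$ for the \emph{height}. The distance $d(x,y)$ is the infimum of $\mathcal H^1(P)$ over the sets $P\subset I\times K$ for which $q(P)$ is a path from $x$ to $y$.
\end{definition}

A point has two representatives if its height lies in some $J_n$, in which case it is called a \emph{wormhole}. Otherwise it has one.

\begin{definition}
An interval $[a,b]\subset I$ is \emph{admissible} for $x=[t,z]$ and $y=[s,w]$ if it contains $t$ and $s$ and meets $J_n$ for every $n$ with $z_n\neq w_n$. A shortest admissible interval is called a \emph{minimal height interval}.
\end{definition}

Changing a representative only affects a digit $n$ for which $t\in J_n$ or $s\in J_n$, so admissibility depends only on $x$ and $y$. Minimal height intervals exist by compactness. The next statement is \cite[Proposition 1.2]{Laa00}; see also \cite{Cap22} or Section \ref{secformula}.

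\begin{proposition}\label{formula}
If $[a,b]$ is a minimal height interval for $x,y\in F$, then
\[
d(x,y)=2(b-a)-|h(x)-h(y)|.
\]
\end{proposition}

In particular
\begin{equation}\label{compare}
|h(x)-h(y)|\leq b-a\leq d(x,y)\leq 2(b-a).
\end{equation}
If the interval between $h(x)$ and $h(y)$ is admissible, then $d(x,y)=|h(x)-h(y)|$. This applies to any two points of a vertical line $q(I\times\{z\})$. Since $J_n=1-J_n$, the \emph{reflection} $[t,z]\mapsto[1-t,z]$ is an isometry of $F$.

\subsection{Derivatives in Laakso Space}

The following notions are those of \cite{CPS22}.

\begin{definition}
Let $f\colon F\to\bbR$ and $x\in F$. We write $f_I(x)=\lambda$ if, for each representative $(t,z)$ of $x$, the function $s\mapsto f[s,z]$ has derivative $\lambda$ at $t$ (one-sided when $t\in\{0,1\}$). We call $f$ \emph{differentiable} at $x$ if, for some $\lambda\in\bbR$,
\[
f(y)=f(x)+\lambda\,(h(y)-h(x))+o(d(x,y))\qquad\text{as }y\to x.
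\]
\end{definition}

\begin{definition}\label{defS}
For $t\in I$ and $n\geq1$ put
\[
D_n^{\pm}(t):=\inf\{s>0: t\pm s\in J_n\}\in(0,\infty].
\]
The set $S$ consists of those $t\in(0,1)$ for which there is $C\geq1$ such that
\[
C^{-1}\leq D_n^+(t)/D_n^-(t)\leq C\qquad\text{for all large }n.
\]
\end{definition}

If $t\in J_m$, then $D_n^\pm(t)=1/3^n$ for $n>m$. Hence $S$ contains every wormhole height.

\subsection{Porous Sets}

\begin{definition}
A set $P\subset F$ is \emph{porous} if there is $\rho\in(0,1)$ with the following property: for each $x\in P$ there are points $y\neq x$, arbitrarily close to $x$, such that the open ball $B(y,\rho\, d(x,y))$ misses $P$. Countable unions of porous sets are called \emph{$\sigma$-porous}.
\end{definition}

Both properties pass to subsets.

\section{Maximal Directional Derivatives and Differentiability}\label{secmax}

In this section we prove the two inclusions between $M$ and $h^{-1}(S)$, and then porosity.

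\subsection{The Sets $M$ and $S$}

Heights in $S$ stay away from the wormhole heights in the following sense.

\begin{lemma}\label{far}
For each $t\in S$ there is $c>0$ such that $\dist(t,J_n)\geq c/3^n$ whenever $t\notin J_n$.
\end{lemma}

\begin{proof}
Distinct points of $J_n$ are at least $1/3^n$ apart. So for large $n$ with $t\notin J_n$,
\[
1/3^n\leq D_n^+(t)+D_n^-(t)\leq(1+C)\dist(t,J_n).
\]
The finitely many remaining $n$ are covered by decreasing the constant.
\end{proof}

\begin{proposition}\label{diff}
If $h(x)\in S$, then $x\in M$.
\end{proposition}

\begin{proof}
Let $t=h(x)$ and take $c$ from Lemma \ref{far}. After a change of sign we may suppose $f_I(x)=\lip(f)=:L$. Given $y=[s,w]\neq x$, put $\delta=d(x,y)$ and $r=2\delta/c$. Since $0<t<1$, we have $[s-r,s+r]\subset I$ once $y$ is close to $x$.

Choose the representative $(t,z)$ of $x$ so that $z_n=w_n$ if $t\in J_n$. Suppose $z_n\neq w_n$. Then $t\notin J_n$, while a minimal height interval for $x,y$ contains $t$, meets $J_n$ and has length at most $\delta$. Thus $c/3^n\leq\delta$, that is, $2/3^n\leq r$. By \eqref{gaps}, both $[s-r,s]$ and $[s,s+r]$ meet $J_n$. As this holds for every such $n$, the points $[s\pm r,z]$ are at distance exactly $r$ from $y$. Therefore
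\[
f[s+r,z]-Lr\leq f(y)\leq f[s-r,z]+Lr.
\]
Now $f_I(x)=L$ and $|s\pm r-t|\leq(1+2/c)\delta$, so both outer terms equal
\[
f(x)+L(s-t)+o(\delta).
\]
The error is uniform in $y$, because $z$ takes at most two values. Hence $f$ is differentiable at $x$.
\end{proof}

\begin{proposition}\label{nondiff}
If $h(x)\notin S$, then $x\notin M$.
\end{proposition}

\begin{proof}
Write $x=[t,z]$. This is not a wormhole, since $t\notin S$. The reflection preserves $M$ and exchanges the roles of $D_n^+$ and $D_n^-$. We may therefore assume that there are $n_1<n_2<\cdots$ for which $a_k:=D_{n_k}^+(t)<\infty$ and $b_k:=D_{n_k}^-(t)$ satisfy
\[
a_k\leq b_k/2,\qquad a_k/b_k\to0.
\]
This includes the endpoints: $t=1$ is reflected to $t=0$, where $b_k=\infty$. By \eqref{gaps}, $a_k\to0$.

Let $y_k$ be obtained from $x$ by changing the digit $z_{n_k}$, and put $x_s=[t+s,z]$ for $t+s\in I$. We claim that
\begin{equation}\label{key}
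d(x_s,y_k)=2a_k-s\qquad\text{if }-b_k/2\leq s\leq a_k.
\end{equation}
Indeed, an interval is admissible for $x_s,y_k$ exactly when it contains $t$, $t+s$ and one of $t+a_k$, $t-b_k$. The smallest one containing $t+a_k$ is $[t+\min(s,0),\,t+a_k]$, which has length at most $b_k$. Those containing $t-b_k$ have length at least $b_k$. So the former is minimal, and Proposition \ref{formula} gives \eqref{key}. In particular $d(x,y_k)=2a_k$. Define
\[
f_k(y):=2a_k-d(y,y_k),\qquad f:=\sup_k f_k.
\]
Each $f_k$ is $1$-Lipschitz and vanishes at $x$, so the same is true of $f$. The points $y_k\neq x$ converge to $x$, have the same height as $x$, and satisfy $f(y_k)-f(x)\geq d(x,y_k)$. Hence $f$ is not differentiable at $x$.

It remains to show $f_I(x)=1$, which also forces $\lip(f)=1$. For $0\leq s\leq a_1$, \eqref{key} gives $s=f_1(x_s)\leq f(x_s)\leq s$. Now let $s<0$, so that $f(x_s)\geq s$ by the Lipschitz bound. If $b_k\geq2|s|$, then $f_k(x_s)=s$ by \eqref{key}. If $b_k<2|s|$, then $d(x_s,y_k)\geq|s|$ gives $f_k(x_s)\leq s+2a_k\leq s+4|s|a_k/b_k$. Thus, with $\sup\varnothing=0$,
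\[
0\leq\frac{f(x_s)-s}{|s|}\leq4\sup\{a_k/b_k : b_k<2|s|\}.
\]
As $s\to0$, each fixed $k$ eventually drops out of this supremum. Since $a_k/b_k\to0$, the supremum tends to $0$.
\end{proof}

\subsection{Porosity}

\begin{proposition}\label{porous}
The set $h^{-1}(S)$ is $\sigma$-porous.
\end{proposition}

\begin{proof}
A height belongs to at most one $J_n$. So by Lemma \ref{far}, $h^{-1}(S)$ is covered by the sets
\[
P_m:=\{x\in F:\dist(h(x),J_n)\geq 3^{-n}/m\text{ for all }n\geq m\},\qquad m\geq1.
\]
Let $x=[t,z]\in P_m$ and $n\geq m$. By \eqref{gaps} there is $u\in J_n$ with $|u-t|\leq2/3^n$, and $u\neq t$ because $x\in P_m$. The point $y=[u,z]$ satisfies $0<d(x,y)\leq2/3^n$, and $B(y,3^{-n}/m)$ misses $P_m$ since $h$ is $1$-Lipschitz. Letting $n\to\infty$ shows that $P_m$ is porous with $\rho=1/(2m)$.
\end{proof}

\begin{theorem*}[Restatement of Theorem \ref{thmmax}]
We have $M=h^{-1}(S)$, and this set is $\sigma$-porous.
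\end{theorem*}

\begin{proof}
Propositions \ref{diff} and \ref{nondiff} give the equality, and Proposition \ref{porous} gives the rest.
\end{proof}

\section{Differentiability of the Distance Function}\label{secdist}

Fix $p\in F$. The point of the next lemma is that a long interval meets every $J_n$ of high order, so only finitely many wormhole heights can affect $d_p$ away from $p$.

\begin{lemma}\label{finite}
For each $N\geq1$ there is a finite family $\mathcal A_N$ of affine functions on $\bbR$ with the following property. If $d_p(y)>4/3^N$, then $d_p(y)=\ell(h(y))$ for some $\ell\in\mathcal A_N$.
\end{lemma}

\begin{proof}
Put $E=\{h(p)\}\cup J_1\cup\dots\cup J_N$ and let $[a,b]$ be a minimal height interval for $p,y$. By \eqref{compare}, $b-a>2/3^N$. We claim that $a$ and $b$ lie in the finite set $E\cup\{h(y)\}$. If one of them did not, we could move it slightly inwards without losing any point of that set, keeping the length above $2/3^N$. The shorter interval would meet every $J_n$ with $n>N$ by \eqref{gaps}. It would therefore be admissible, contrary to minimality.

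By Proposition \ref{formula}, we may now take $\mathcal A_N$ to consist of the functions
\[
s\mapsto2\beta(s)-2\alpha(s)\pm(s-h(p)),
\]
where each of $\alpha,\beta$ is either the identity or a constant belonging to $E$.
\end{proof}

\begin{theorem*}[Restatement of Theorem \ref{thmdist}]
The set $h(B_p)$ is countable and $B_p$ is $\sigma$-porous.
\end{theorem*}

\begin{proof}
Let $T_N$ be the finite set of points at which two distinct members of $\mathcal A_N$ agree. Suppose $d_p(x)>4/3^N$ and $h(x)\notin T_N$. Then exactly one $\ell\in\mathcal A_N$ satisfies $d_p(x)=\ell(h(x))$. By continuity, for $y$ near $x$ we still have $d_p(y)>4/3^N$, and $d_p(y)\neq\tilde\ell(h(y))$ for all other $\tilde\ell\in\mathcal A_N$. Lemma \ref{finite} then forces $d_p=\ell\circ h$ near $x$, so $d_p$ is differentiable at $x$. Consequently $h(B_p)$ lies in the countable set $\{h(p)\}\cup\bigcup_N T_N$.

Finally, each level $h^{-1}(t)$ is porous. Indeed, for $u\neq t$ the point $[u,z]$ is at distance $|u-t|$ from $[t,z]$, and $B([u,z],|u-t|)$ misses $h^{-1}(t)$. Since $B_p$ is covered by countably many levels, it is $\sigma$-porous.
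\end{proof}

The proof gives slightly more than was claimed. Outside any ball centered at $p$, the function $d_p$ is locally an affine function of $h$ except at finitely many heights.

\section{Direct Proof of the Distance Formula}\label{secformula}

Proposition \ref{formula} is stated in \cite{Laa00} and proved in detail in \cite{Cap22}. The argument below uses Laakso's down--up--down paths, and we claim no novelty for it.

\begin{proof}[Proof of Proposition \ref{formula}]
We may assume $x=[t,z]$ and $y=[s,w]$ are distinct and $t\leq s$. Give $F$ the quotient topology. The $n$th digit is a well defined continuous function on the open set $h^{-1}(I\setminus J_n)$. Together with $h$ these functions separate points, so $F$ is Hausdorff.

\emph{Lower bound.} Let $q(P)$ be a path from $x$ to $y$. It contains an arc $\Gamma$ with endpoints $x$ and $y$; write $h(\Gamma)=[a,b]$. If $[a,b]$ misses $J_n$, then the $n$th digit is constant on $\Gamma$. Hence $[a,b]$ is admissible. By the intermediate value theorem, $\Gamma$ has a point at each height in $[a,b]$ and at least two points at each height in $(a,t)\cup(s,b)$. The same is then true of $P$. Eilenberg's inequality \cite[2.10.25]{Fed69} says that $\mathcal H^1(P)$ is at least the upper integral over $u\in I$ of the number of points of $P$ at height $u$. Thus
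\[
\mathcal H^1(P)\geq(b-a)+(t-a)+(b-s)=2(b-a)-(s-t).
\]

\emph{Upper bound.} Let $[a,b]$ be any admissible interval. For each $n$ with $z_n\neq w_n$ put $u_n=\min(J_n\cap[a,b])$. For $u\in[a,b]$, let $\zeta(u)\in K$ be obtained from $z$ by changing those digits $n$ for which $u_n<u$. The map $\zeta$ is left continuous. Its right limit at $u$ differs from $\zeta(u)$ only if $u=u_n$ for some $n$, and then only in the $n$th digit. So $u\mapsto[u,\zeta(u)]$ is a continuous path from $[a,z]$ to $[b,w]$. By \eqref{gaps}, $u_n\leq a+2/3^n$, so the graph of $\zeta$ is a countable union of vertical segments of total length $b-a$. Adding $[a,t]\times\{z\}$ and $[s,b]\times\{w\}$ to this graph gives a set $P$ such that $q(P)$ is a path from $x$ to $y$ and $\mathcal H^1(P)\leq2(b-a)-(s-t)$.
\end{proof}

\end{document}
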